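\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bE}{\mathbf E}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\rd}{\mathrm d}

\title{Integrability of the Generalized Isomonodromic Deformation\\
without Formal Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

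\begin{abstract}
We give a short proof of Inaba's theorem that the generalized isomonodromic
subbundle is integrable on the moduli space of connections with logarithmic,
generic unramified and generic ramified poles. We construct the horizontal
lift from a polynomial in the connection matrix, so that no formal normal form
is needed. We show that the lift stays unique when the conditions on its
parameter component at the irregular poles are dropped. The isomonodromic
vector fields are then those which lift to differential operators commuting
with the universal connection, and integrability follows by taking a
commutator.
\end{abstract}

\tableofcontents

\section{Introduction}

Near a pole, a meromorphic connection of rank $r$ on a complex curve has the
form $\rd+A(z)\rd z/z^m$. We consider three kinds of poles. A pole is
logarithmic if $m=1$. For $m\geq 2$, it is generic unramified if $A(0)$ has
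distinct eigenvalues, and generic ramified if the connection is formally the
direct image under $z=w^r$ of a rank one connection $\rd+a(w)\rd z/z^m$ with
$a'(0)\neq0$. Algebraic moduli spaces of such connections, with additional
structures at the poles, were constructed in arbitrary genus by M.~Inaba
\cite{Ina13,Ina16,Ina23} and by Inaba and M.-H.~Saito \cite{IS}. Letting the
pointed curve and the irregular parts of the exponents vary, one obtains a
family
\[
 \pi\colon M=M^{\boldsymbol\alpha}_{\cC,\cD}(\lambda,\tilde\mu,\tilde\nu)
 \longrightarrow\cT .
\]

The generalized isomonodromic deformation lifts vector fields from $\cT$ to
$M$. For unramified connections on the trivial bundle over $\mathbb P^1$ it is
due to M.~Jimbo, T.~Miwa and K.~Ueno \cite{JMU}, and its geometry was
developed by P.~Boalch \cite{Boa}. C.~Bremer and D.~Sage \cite{BS} obtained an
integrable Pfaffian system for ramified connections on that bundle. On curves
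of any genus, C.T.~Simpson \cite{Sim} treated connections without poles by
means of crystals, and D.~Ben-Zvi and E.~Frenkel \cite{BF} allowed poles near
which the connection is kept fixed. In the general setting above, Inaba
\cite{Ina23} attaches to a vector field $v$ on $\cT$ a vector field $\Phi(v)$
on $M$, through a first order integrable deformation of the universal family
called the horizontal lift. The main theorem of \cite{Ina23} (Theorem~1.3
there, and Theorem~11.6 in precise form) is the following.

\begin{Theorem}[Inaba]\label{thm:intro}
The map $\Phi$ induces a splitting $\Psi\colon\pi^*T_{\cT}\to T_M$ of
$\rd\pi$, and
\[
 \Phi([v_1,v_2])=[\Phi(v_1),\Phi(v_2)]
\]
for all local vector fields $v_1,v_2$ on $\cT$. In particular,
$[\im\Psi,\im\Psi]\subset\im\Psi$.
\end{Theorem}

We prove this as Theorem~\ref{thm:main}, together with the existence and
uniqueness of the horizontal lift. The genus, the rank and the pole orders are
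arbitrary, the three kinds of poles may occur together, and the logarithmic
exponents may be resonant. The only result we take from the literature is the
existence of $M$, which is needed to state the theorem. We neither use nor
reprove the results of \cite{Ina23} on smoothness, symplectic forms and Stokes
data.

The proof in \cite{Ina23} is the only one we know in this generality. It first
brings the connection to its formal normal form, up to the orders $2m-1$ and
$3m-1$, by an induction on gauge transformations. It then proves existence and
uniqueness of horizontal lifts over each of the three rings
$\mathbb C[\epsilon]/(\epsilon^2)$,
$\mathbb C[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2$ and
$\mathbb C[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$, and finds the
bracket in the $\epsilon_1\epsilon_2$-term. Our proof uses no normal form and
only the first of these rings.

In Section~\ref{sec:frames} we rewrite the structures at the poles as a
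congruence on the connection matrix $A$. In Section~\ref{sec:local} we solve
the linear equation for the $\rd\epsilon$-coefficient of a horizontal lift by
the formula $B=z^{1-m}f(A)$, with $f$ a polynomial. This matrix commutes with
$A$, which is why $A$ need not be normalized. We also show that any two
meromorphic solutions differ by a regular matrix. In Section~\ref{sec:lift} we
deduce that the horizontal lift exists, and that it is unique even if no bound
or filtration condition is imposed on $B$ at the irregular poles. In
Section~\ref{sec:global} we observe that the remaining conditions are stable
under commutators.

Several ingredients have earlier sources. Horizontal lifts, and their gluing by
local uniqueness, come from \cite{Ina13,IS,Ina23}. The frames of
Section~\ref{sec:frames}, the fact that $w$ is a polynomial in the exponent,
and the use of traces to prove uniqueness all appear in \cite{Ina23}. Inaba and
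A.~Komyo \cite{IK} give another description of the ramified structure. The
Iwahori algebra and the diagonal shift $R$ are used in \cite{BS}, and shearing
is classical \cite{Was}. Polynomials in a Lax matrix are a standard device for
isospectral flows (see \cite{Gri}), and polynomials in the connection matrix
occur in Inaba's work on unfoldings \cite{Ina19}. Isomonodromy is described
through first order operators, that is, the Atiyah algebra, in
\cite{BHH,Kom}. The principle that the directions of integrability of a family
are closed under the bracket is also known. Y.~Genzmer \cite[Lemma~7]{Gen}
proves it for deformations of foliations. What we add is the pair of lemmas in
Section~\ref{sec:local}, and the observation that they make this principle
apply directly to $M$.

\section{Structures at the poles and adapted frames}\label{sec:frames}

Let $\cT$ be a smooth complex variety, $\cC\to\cT$ a smooth projective family
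of curves, and $\cD=\sum m_x x$ a divisor supported on disjoint sections $x$.
Our statements are local on $\cT$, so we may fix an equation $z$ for each $x$.
When discussing one section we write $m=m_x$ and $n=m-1$. Each section has one
of the following types, with exponents as indicated ($0\leq j<r$).
\begin{itemize}\itemsep=0pt
\item \emph{Logarithmic:} $m=1$, and the exponents are constants
 $a_j=\lambda_j\in\mathbb C$.
\item \emph{Unramified:} $m\geq2$ and $\mu_j=a_j(z)\rd z/z^m$, where
 $a_j\in\cO_{\cT}[z]$ has degree at most $n$ and $a_i(0)-a_j(0)$ is invertible
 for $i\neq j$.
\item \emph{Ramified:} $m\geq2$, $r\geq2$ and $\nu=a(w)\rd z/z^m$, where
 $w^r=z$, the polynomial $a\in\cO_{\cT}[w]$ has degree at most $rn$, and
 $a'(0)$ is invertible.
\end{itemize}
The last two types are called irregular. We assume that the residues, namely
the coefficients of $z^n$ in $a_j$ and of $w^{rn}$ in $a$, are constant on
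$\cT$. The parameter space of \cite[Section~5]{Ina23} is of this form, with $z$
at an irregular pole any lift of the coordinate jet recorded there.

\begin{Definition}\label{def:family}
Let $S$ be a $\cT$-scheme of finite type. A \emph{family} $\bE$ over $S$
consists of a rank $r$ bundle $E$ on $\cC_S$, a connection
$\nabla\colon E\to E\otimes\Omega^1_{\cC_S/S}(\cD)$, and the following
\emph{structure} at each $x$. Here $\rho$ is the endomorphism of $E|_{mx}$
induced by $\nabla_{z^m\partial_z}$.
\begin{itemize}\itemsep=0pt
\item[(i)] If $x$ is logarithmic or unramified, the structure is a filtration
 $E|_{mx}=V_0\supset\dots\supset V_r=0$ with quotients invertible over
 $\cO_{mx}$, such that $(\rho-a_j)V_j\subset V_{j+1}$.
\item[(ii)] If $x$ is ramified, it is a $\rho$-stable filtration
 $E|_{mx}=V_0\supset\dots\supset V_r=zV_0$ with quotients invertible over
 $\cO_S$, together with $\cO_{mx}$-linear surjections
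 $p_j\colon V_j\to W:=\cO_S[w]/(w^{rn+1})$ for $0\leq j<r$, such that
 \begin{equation}\label{eq:ram}
  p_{j-1}|_{V_j}=wp_j\ \ (j\geq1),\qquad p_{r-1}\circ z=wp_0,\qquad
  p_j\circ\rho=\big(a(w)+\tfrac jr z^n\big)p_j .
 \end{equation}
 The $p_j$ are given locally on $S$, and two systems $(p_j)$ are identified
 if they differ by units of $W$.
\end{itemize}
\end{Definition}

\begin{Remark}\label{rem:compare}
Part (ii) is \cite[Definition~2.4]{Ina23} written in bases. There $p_j$ takes
values in an invertible $W$-module $L_j$, and the $L_j$ are linked by maps
$\phi_j$ which lift to isomorphisms $\psi_j\colon L_j\to(w)\otimes L_{j-1}$.
Choose a generator of $L_0$ and transport it by the $\psi_j$. Conditions (iii)
and (iv) of that definition then make $\phi_1,\dots,\phi_r$ multiplication by
$w$, and its diagrams become \eqref{eq:ram}. The factorized structures of
\cite{Ina23} enter the classifying map to $M$ only through their underlying
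structures (ii), so we do not need them.
\end{Remark}

Fix a degree and a parabolic weight $\boldsymbol\alpha$, and let
$\pi\colon M\to\cT$ be the moduli scheme of $\boldsymbol\alpha$-stable families
(\cite[Theorem~2.1]{Ina16}, \cite[Theorem~5.1]{Ina23}). By construction it
represents the \'etale sheafification of the functor of isomorphism classes of
such families. Thus two families have the same classifying morphism exactly
when they are \'etale locally isomorphic, and some \'etale cover of $M$ carries
a universal family. About stability we use only that it is a condition on
geometric fibres.

Let $\cO$ be the ring of functions on an affine neighbourhood in $\cC_S$ of a
point of $x$, shrunk when necessary. If $x$ is logarithmic or ramified, let
$\fb$ (resp.\ $\fn$) be the set of matrices in $M_r(\cO)$ which are lower
triangular (resp.\ strictly lower triangular) modulo $z$. If $x$ is unramified,
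put $\fb=M_r(\cO)$ and $\fn=z\fb$. In each case $\fn$ is a two-sided ideal of
the ring $\fb$.

If $x$ is logarithmic or unramified, let $K\subset\fb$ be the algebra of
diagonal matrices, and put $\Lambda=\diag(a_j)$ and $R=0$. If $x$ is ramified,
identify $\cO^r$ with $\cO[w]$, where $w^r=z$, by the basis
$1,w,\dots,w^{r-1}$. Then $\fb$ consists of the maps preserving all the ideals
$(w^j)$, and $\fn$ of those sending each $(w^j)$ into $(w^{j+1})$. Let $N$ be
the matrix of multiplication by $w$, and put
\[
 K=\cO[N]\subset\fb,\qquad \Lambda=a(N),\qquad
 R=\diag\big(0,\tfrac1r,\dots,\tfrac{r-1}r\big).
\]
In all cases the derivation $\delta Y=z\partial_zY+[R,Y]$ maps $\fb$ into
$\fn$, and in the ramified case $\delta N=N/r$. At an irregular pole, the
invertibility of $a_i(0)-a_j(0)$ or of $a'(0)$ shows that $\Lambda$ generates
the algebra $K/zK$. So Nakayama's lemma gives
\begin{equation}\label{eq:gen}
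 K=\cO[\Lambda]\qquad\text{if $x$ is irregular.}
\end{equation}

A frame $e=(e_0,\dots,e_{r-1})$ of $E$ determines \emph{standard data}. In case
(i) these are $V_j=\langle e_j,\dots,e_{r-1}\rangle$. In case (ii) we identify
$e_j$ with $w^j$ and put $V_j=(w^j)/(z^m)$ and $p_j(w^jf)=f$. We call $e$
\emph{adapted} to $\bE$ if its standard data are the structure of $\bE$ and,
in this frame,
\begin{equation}\label{eq:adapted}
 \nabla_{z\partial_z}=z\partial_z+R+z^{-n}A,\qquad
 A\equiv\Lambda\pmod{z^n\fn}.
\end{equation}

\begin{Lemma}\label{lem:frames}
\begin{itemize}\itemsep=0pt
\item[\rm(1)] The standard data of a frame satisfying \eqref{eq:adapted} form a
 structure. Every family locally has an adapted frame.
\item[\rm(2)] Let $e$ be adapted and $g\in\mathrm{GL}_r(\cO)$. Then $eg$ is
 adapted if and only if $g\in\fb$ and $eg$ satisfies \eqref{eq:adapted}. For
 $g\in\fb$, the latter condition is equivalent to $[g,\Lambda]\in z^n\fn$.
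\end{itemize}
\end{Lemma}

\begin{proof}
(1) The logarithmic case is immediate. In the unramified case,
\eqref{eq:adapted} says that $\rho=\diag(a_j)$. Given a structure, the
differences $a_i-a_j$ being units, $E|_{mx}$ splits into rank one eigenmodules
of $\rho$, and $V_j$ is the sum of those for $a_j,\dots,a_{r-1}$. A lift of an
eigenbasis is therefore adapted.

In the ramified case, standard data always satisfy the first two relations in
\eqref{eq:ram}, and $\ker p_j=z^nV_{j+1}$. We have $\rho=A+z^nR$, and $R$ acts
on $(w^j)/(w^{j+1})$ as $j/r$ for $0\leq j<r$. So the third relation says that
$A-\Lambda$ sends $(w^j)$ into $z^n(w^{j+1})$, which is \eqref{eq:adapted}.
Given any structure, choose $e_j\in V_j$ with $p_j(e_j)=1$. The map
$V_j/V_{j+1}\to W/wW$ induced by $p_j$ is a surjection of invertible
$\cO_S$-modules, so $e_j$ generates $V_j/V_{j+1}$ and the $e_j$ lift to a
frame. By \eqref{eq:ram}, $p_j$ sends the generators
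$e_j,\dots,e_{r-1},ze_0,\dots,ze_{j-1}$ of $V_j$ to $1,w,\dots,w^{r-1}$. Hence
the structure is standard in this frame.

(2) In the unramified case we saw that $\nabla$ determines the structure. In
the other cases $g\in\fb$ means that $e$ and $eg$ define the same filtration.
So for the first assertion it remains to see that $\nabla$ and the filtration
determine $p_j$ up to a unit. Two choices of $p_j$ have the same kernel
$z^nV_{j+1}$, so they differ by an $\cO$-linear automorphism of $W$. It
commutes with $a(w)$ by \eqref{eq:ram}, hence with $w$ by \eqref{eq:gen}, and
is thus multiplication by a unit. Finally, for $g\in\fb$, passing to $eg$
replaces $A$ by $g^{-1}Ag+z^ng^{-1}\delta g$, which is congruent to
$g^{-1}\Lambda g$ modulo $z^n\fn$.
\end{proof}

\section{The linearized equation at an irregular pole}\label{sec:local}

Fix an irregular pole and an adapted frame. For $B\in M_r(\cO[1/z])$ put
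\[
 L(B)=[\nabla_{z\partial_z},B]=\delta B+z^{-n}[A,B].
\]
For a vector field $v$ on $\cT$, let $v(\Lambda)\in K$ be obtained by applying
$v$ to the coefficients of the exponents.

\begin{Lemma}[existence]\label{lem:exist}
There is $B\in z^{-n}K+\fn$ with $L(B)\equiv z^{-n}v(\Lambda)\pmod{\fn}$.
\end{Lemma}

\begin{proof}
Since the residues are constant, $z^{-n}v(\Lambda)$ involves only negative
powers $z^{-i}$ (or $N^{-i}$, in the ramified case). On these $\delta$ acts by
the nonzero scalar $-i$ (or $-i/r$). Hence $z^{-n}v(\Lambda)=\delta\Theta$ for
some $\Theta\in z^{-n}K$. By \eqref{eq:gen} we can write
$\Theta=z^{-n}f(\Lambda)$ with $f$ a polynomial over $\cO$. Put
\[
 B=z^{-n}f(A).
\]
As $A\equiv\Lambda$ modulo the ideal $z^n\fn$ of $\fb$, we have
$B\equiv\Theta\pmod\fn$. As $B$ commutes with $A$, we have
$L(B)=\delta B\equiv\delta\Theta\pmod\fn$.
\end{proof}

\begin{Lemma}[regularity]\label{lem:reg}
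If $B\in M_r(\cO[1/z])$ and $L(B)\in\fn$, then $B\in\fb$.
\end{Lemma}

\begin{proof}
In the ramified case, apply the shearing $Y\mapsto\hat Y=(w^{i-j}Y_{ij})$,
which is conjugation by $\diag(1,w,\dots,w^{r-1})$. It turns $\delta$ into
$z\partial_z$ and $N$ into $w\sigma$, where $\sigma$ is the cyclic permutation
matrix. Moreover $Y\in\fb$ if and only if $\hat Y\in M_r(\cO[w])$, and
$Y\in\fn$ if and only if $\hat Y\in wM_r(\cO[w])$. Thus $\hat A=a(0)+wH$ with
$H\equiv a'(0)\sigma\pmod w$. Put $s=rn-1$ and $\gamma=1/r$. In the unramified
case, put $w=z$, $\hat Y=Y$, $H=A$, $s=n$ and $\gamma=1$.

In both cases $s\geq1$, $z\partial_zw=\gamma w$, and $H$ modulo $w$ is
diagonalizable with invertible differences of eigenvalues. The hypothesis reads
\[
 z\partial_z\hat B+w^{-s}[H,\hat B]\in wM_r(\cO[w]),
\]
and we must show that $\hat B$ has no pole. Suppose that $\hat B=w^{-k}C$ with
$C$ regular and $k\geq1$. Since $z\partial_zC\equiv0\pmod w$, we get
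\[
 w^{-s}[H,C]\equiv k\gamma\,C\pmod w .
\]
In particular $[H,C]\equiv0\pmod w$, so $C$ modulo $w$ is diagonal in an
eigenbasis of $H$ modulo $w$. Since $\Tr(H^j[H,C])=0$, we also get
$\Tr(H^jC)\equiv0\pmod w$ for $0\leq j<r$. The Vandermonde determinant of the
eigenvalues is invertible, so $C\equiv0\pmod w$. Hence $k$ can be lowered until
it is zero.
\end{proof}

\section{Horizontal lift of a family of connections}\label{sec:lift}

Let $\bE$ be a family over $S$ and $v$ a vector field on $\cT$. Let $S[v]$ be
$S\times\Spec\mathbb C[\epsilon]/(\epsilon^2)$, regarded as a $\cT$-scheme by
$f\mapsto f+\epsilon v(f)$.

A \emph{chart} $(U,z)$ is an affine open set $U\subset\cC_S$ with a function
$z$, pulled back from an open subset of $\cC$, such that $\rd z$ generates
$\Omega^1_{U/S}$. If $U$ meets $\cD$, we require that it meets only one section
$x$, and that $z$ is the fixed equation of $x$ and has no other zeros on $U$.
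Since $z$ is an \'etale coordinate, the open subscheme
$U[v]\subset\cC_{S[v]}$ supported on $U$ has a unique identification with
$U\times\Spec\mathbb C[\epsilon]/(\epsilon^2)$ over $S[v]$ which preserves $z$
and is the identity modulo $\epsilon$. Under it, $\Lambda$ becomes
$\Lambda+\epsilon v(\Lambda)$, and
$\Omega^1_{U[v]/S}=\cO_{U[v]}\rd z\oplus\cO_U\rd\epsilon$ because
$\epsilon\,\rd\epsilon=0$. In a frame, an integrable connection relative to $S$
on $U[v]\setminus\cD$ is therefore of the form
\begin{equation}\label{eq:flat}
 \nabla^v=\rd+(\Gamma+\epsilon\dot\Gamma)\,\rd z+B\,\rd\epsilon,\qquad
 \dot\Gamma=\partial_zB+[\Gamma,B],
\end{equation}
where $\Gamma$ and $B$ are arbitrary matrices of functions on $U\setminus\cD$.
Near a pole, we write $E_j\subset E$ for the inverse image of $V_j$.

\begin{Definition}\label{def:lift}
A \emph{horizontal lift} of $\bE$ with respect to $v$ is a family $\bE^v$ over
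$S[v]$ restricting to $\bE$ over $S$, together with an extension of its
connection, outside $\cD$, to an integrable connection $\nabla^v$ relative to
$S$. At each \emph{logarithmic} pole we require:
\begin{itemize}
\item[(H)] the $\rd\epsilon$-component of $\nabla^v$ maps $E^v_j$ into
 $z^{-n}E_j$ for all $j$.
\end{itemize}
Isomorphisms of horizontal lifts are required to be the identity on $\bE$.
\end{Definition}

In an adapted frame, (H) says that $z^nB$ is regular and preserves the standard
filtration. At a logarithmic pole this means $B\in\fb$. In
\cite[Definition~10.1]{Ina23}, condition (H) is imposed at \emph{all} poles.
The next proposition shows that the two definitions give the same lift.

\begin{Proposition}\label{prop:lift}
A horizontal lift exists and is unique up to a unique isomorphism. It satisfies
{\rm(H)} at every pole.
\end{Proposition}

\begin{proof}
It suffices to prove this on all sufficiently small charts, because the unique
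isomorphisms then glue the local lifts. Fix a frame $e$ of $E$, adapted if the
chart meets $\cD$, and write $\nabla=\rd+\Gamma\rd z$. At a pole,
\eqref{eq:flat} gives $z\dot\Gamma=[\nabla_{z\partial_z},B]$. So condition
\eqref{eq:adapted} over $S[v]$, for a frame lifting $e$, becomes
\begin{equation}\label{eq:lin}
 [\nabla_{z\partial_z},B]\equiv z^{-n}v(\Lambda)\pmod\fn,
\end{equation}
where $v(\Lambda)=0$ in the logarithmic case.

\emph{Existence.} At an irregular pole take $B$ from Lemma~\ref{lem:exist}, and
otherwise take $B=0$. Define $\nabla^v$ on the trivial bundle by
\eqref{eq:flat}. At a pole \eqref{eq:lin} holds, so the standard data form a
structure by Lemma~\ref{lem:frames}\,(1). Condition (H) holds because
$z^nB\in K+z^n\fn$.

\emph{Uniqueness.} At a pole, every horizontal lift has an adapted frame
lifting $e$. Indeed, take any adapted frame $\tilde e$ and write
$e=(\tilde e\bmod\epsilon)g$. By Lemma~\ref{lem:frames}\,(2), $g$ lies in $\fb$
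and commutes modulo $z^n\fn$ with $\Lambda$, hence also with
$v(\Lambda)\in\cO[\Lambda]$. By the same lemma $\tilde eg$ is adapted.

Now take two horizontal lifts with frames $\tilde e_1,\tilde e_2$ lifting $e$,
adapted if there is a pole, and let $B_1,B_2$ be their
$\rd\epsilon$-coefficients. Changing a frame by $1+\epsilon h$ adds $h$ to $B$.
So an isomorphism must send $\tilde e_1(1+\epsilon h)$ to $\tilde e_2$, where
$h=B_2-B_1$. This map does identify the connections outside $\cD$, since $B$
determines $\dot\Gamma$. At a logarithmic pole, $h\in\fb$ by (H). At an
irregular pole, $L(h)\in\fn$ by \eqref{eq:lin}, so $h\in\fb$ by
Lemma~\ref{lem:reg}. In either case $\tilde e_1(1+\epsilon h)$ is a regular
frame with the same connection matrix as $\tilde e_2$, and it is adapted by
Lemma~\ref{lem:frames}\,(2). So the map extends over the pole and identifies
the structures.
\end{proof}

\section{Integrability of the generalized isomonodromic deformation}
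\label{sec:global}

Let $S\to M$ be \'etale, with a universal family $\bE$. A vector field $\xi$ on
$S$ \emph{lies over} $v$ if $\xi(\pi^*f)=\pi^*v(f)$ for $f\in\cO_{\cT}$. Such
vector fields correspond to the $\cT$-morphisms $I_\xi\colon S[v]\to S$ which
restrict to the identity on $S$, through $I_\xi^*f=f+\epsilon\xi(f)$.

The horizontal lift $\bE^v$ has the same geometric fibres as $\bE$, so it is
stable and defines a morphism $S[v]\to M$. As $S\to M$ is \'etale, this lifts
uniquely to a morphism $I_\xi$, and we put $\Phi(v)=\xi$. By the uniqueness in
Proposition~\ref{prop:lift}, these vector fields descend to $M$. This is the
vector field of \cite[Definition~11.1]{Ina23}.

For any vector field $\xi$ on $S$ and any chart $(U,z)$, let $\xi_z$ be the
unique lift of $\xi$ to $U$ with $\xi_z(z)=0$. It commutes with $\partial_z$.
We abbreviate $\nabla_{\partial_z}$ to $\nabla_z$.

\begin{Definition}\label{def:ext}
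An \emph{extension of $\nabla$ along $\xi$} assigns to each chart $(U,z)$ an
additive operator $P_z$ on $E|_{U\setminus\cD}$, satisfying
$P_z(fs)=\xi_z(f)s+fP_z(s)$, such that
\begin{itemize}\itemsep=0pt
\item[(a)] $[P_z,\nabla_z]=0$;
\item[(b)] on the overlap of two charts, $P_z=P_{z'}+b\nabla_{z'}$ for some
 function $b$;
\item[(c)] at a logarithmic pole, $P_z$ preserves every $E_j$.
\end{itemize}
\end{Definition}

Taking the commutator with multiplication by $z'$ shows that necessarily
$b=\xi_z(z')$ in (b).

\begin{Proposition}\label{prop:criterion}
Let $\xi$ lie over $v$. Then $\xi=\Phi(v)$ if and only if, \'etale locally on
$S$, the connection $\nabla$ has an extension along $\xi$.
\end{Proposition}

\begin{proof}
The equality $\xi=\Phi(v)$ means that $I_\xi^*\bE$ and $\bE^v$ are \'etale
locally isomorphic. By Proposition~\ref{prop:lift}, this holds exactly when
$I_\xi^*\bE$ \'etale locally carries a connection $\nabla^v$ as in
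Definition~\ref{def:lift}. We show that such connections are the same as
extensions along $\xi$.

Denote pullback by $\mathrm{id}\times I_\xi\colon\cC_{S[v]}\to\cC_S$ with a
tilde. This morphism preserves $z$, so on a chart we have
$\tilde f=f+\epsilon\xi_z(f)$ and
$\rd\tilde f=\widetilde{\partial_zf}\,\rd z+\xi_z(f)\,\rd\epsilon$. Hence the
formula
\[
 \nabla^v\tilde s=\widetilde{\nabla_zs}\,\rd z+P_z(s)\,\rd\epsilon
\]
gives a bijection between the connections relative to $S$ on
$U[v]\setminus\cD$ which extend $I_\xi^*\nabla$ and the operators $P_z$ which
satisfy the Leibniz rule. In a frame pulled back from $E$, we have
$P_z=\xi_z+B$ and $\dot\Gamma=\xi_z(\Gamma)$. Thus
\[
 [P_z,\nabla_z]=\dot\Gamma-\partial_zB-[\Gamma,B],
\]
and (a) is the integrability condition \eqref{eq:flat}. The formula for
$\rd\tilde f$ with $f=z'$ shows that the connections on two charts agree
exactly when $P_z=P_{z'}+\xi_z(z')\nabla_{z'}$, which is (b). Finally, in an
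adapted frame $\xi_z$ preserves the $E_j$, so (c) says that $B\in\fb$, which is
(H).
\end{proof}

\begin{Theorem}\label{thm:main}
The map $\Phi\colon T_{\cT}\to\pi_*T_M$ is $\cO_{\cT}$-linear and satisfies
\[
 \Phi([v_1,v_2])=[\Phi(v_1),\Phi(v_2)].
\]
The induced homomorphism $\Psi\colon\pi^*T_{\cT}\to T_M$ splits $\rd\pi$, and
the subbundle $\im\Psi$ satisfies $[\im\Psi,\im\Psi]\subset\im\Psi$.
\end{Theorem}

\begin{proof}
Put $\xi=\Phi(v_1)$ and $\eta=\Phi(v_2)$. After passing to an \'etale cover of
$S$, Proposition~\ref{prop:criterion} gives extensions $(P_z)$ along $\xi$ and
$(Q_z)$ along $\eta$. For $f\in\cO_{\cT}$, the operators $fP_z+Q_z$ form an
extension along $f\xi+\eta$, which lies over $fv_1+v_2$. So $\Phi$ is linear.

The operators $[P_z,Q_z]$ satisfy the Leibniz rule for
$[\xi_z,\eta_z]=[\xi,\eta]_z$. They satisfy (a) and (c) because $P_z$ and $Q_z$
do. If $P_z=P_{z'}+b\nabla_{z'}$ and $Q_z=Q_{z'}+c\nabla_{z'}$, then (a) gives
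\[
 [P_z,Q_z]=[P_{z'},Q_{z'}]+\big(\xi_z(c)-\eta_z(b)\big)\nabla_{z'},
\]
so they satisfy (b). Hence they form an extension along $[\xi,\eta]$. This
vector field lies over $[v_1,v_2]$, so it equals $\Phi([v_1,v_2])$ by
Proposition~\ref{prop:criterion}.

Since $\Phi(v)$ lies over $v$, we have $\rd\pi\circ\Psi=\mathrm{id}$, and
$\im\Psi$ is a subbundle. It is generated over $\cO_M$ by the vector fields
$\Phi(v)$, which are closed under the bracket. By the Leibniz rule, so is
$\im\Psi$.
\end{proof}

\end{document}
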